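\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}{Problem}
\theoremstyle{definition}\newtheorem*{defn}{Definition}

\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{The largest minimal percolating sets in the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two-neighbour bootstrap percolation, a site of the grid $[n]^2$ becomes infected once two of its neighbours are. A set of initially infected sites is a \emph{minimal percolating set} if it eventually infects the whole grid and no proper subset of it does. Bollob\'as asked how large such a set can be. Morris showed that the maximum density tends to a limit between $4/33$ and $1/6$, and conjectured that the limit is $4/33$. We prove that it is $2/15$. More precisely, for every $n$ the maximum size differs from $2n^2/15$ by at most $n$.
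\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and $r$ a positive integer. In \emph{$r$-neighbour bootstrap percolation} on $G$, the vertices of a set $A$ are infected at the start, every vertex with $r$ or more infected neighbours becomes infected in turn, and no vertex recovers. The set $A$ \emph{percolates} if the infection reaches all of $G$.

The model goes back to Chalupa, Leath and Reich~\cite{CLR}, and most work on it concerns random sets $A$. For $G=[n]^2$ and $r=2$, Aizenman and Lebowitz~\cite{AL} found the order of the critical probability, Holroyd~\cite{Hol} showed that it is $(\pi^2/18+o(1))/\log n$, and Hartarsky and Morris~\cite{HM} found the order of the second term. Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} obtained the sharp threshold in all dimensions.

There is also a substantial extremal theory. The smallest percolating sets have been studied in hypercubes by Morrison and Noel~\cite{MN} and in grids by Przykucki and Shelton~\cite{PS}, among others. Benevides and Przykucki~\cite{BP} proved that the slowest percolating sets in $[n]^2$, with $r=2$, take time $13n^2/18+O(n)$.

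This paper concerns an extremal question of Bollob\'as. A percolating set is \emph{minimal} if it has no percolating proper subset. Fix $r=2$, let $E(m,n)$ be the largest size of a minimal percolating set in the grid $[m]\times[n]$, and put $E(n)=E(n,n)$. Morris~\cite{Mor} proved that, for $m,n\ge2$,
$$\frac{4mn}{33}-O\big(m^{3/2}+n\sqrt m\big)\;\le\;E(m,n)\;\le\;\frac{(m+2)(n+2)}{6}.$$
He also showed that $E(n)/n^2$ converges, and conjectured that its limit is $4/33$. Riedl later solved the corresponding problem for hypercubes~\cite{R1} and studied it for trees~\cite{R2}, but we know of no improvement to either bound for the grid. Our main theorem improves both, and determines $E(m,n)$ up to an error of order $m+n$.

\begin{thm}\label{main}
For all integers $2\le m\le n$,
$$\frac{2(m-1)n-12m}{15}\;\le\;E(m,n)\;\le\;\frac{2(m+3)(n+3)-10}{15}.$$
In particular, for every $n\ge1$,
$$\Big|\,E(n)-\frac{2n^2}{15}\,\Big|\;\le\;n.$$
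\end{thm}

Since $2/15=4/30$, Morris's conjecture is false. For one width in every five we can make the error independent of the length of the grid.

\begin{thm}\label{strips}
If $2\le m\le n$ and $m\equiv2\pmod 5$, then
$$\Big|\,E(m,n)-\frac{2(m+3)n}{15}\,\Big|\;\le\;\frac{4m}{5}.$$
\end{thm}

The constant arises as follows. A minimal set can occupy two thirds of a long line of sites, and each such line turns out to need a strip of width five. Our construction uses the same lines as Morris's, and adapts his idea of keeping a prescribed part of the boundary healthy whenever a point is deleted. The new features are a narrower building block and a spiral arrangement of the blocks.

For the upper bound we use the standard decomposition of a spanned rectangle into two smaller ones (see~\cite{AL,Hol}). Morris takes one of the two to be maximal, which keeps the pieces of the other away from it. We instead optimise the whole tree of decompositions. This gives separation in both directions, and lets us run an induction that records the unused area at two opposite corners of a rectangle.

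Section~\ref{sec:hooks} introduces the building blocks, and Section~\ref{sec:lower} assembles them to prove the lower bounds. Section~\ref{sec:trees} constructs the tree, and Section~\ref{sec:upper} uses it to prove the upper bounds. Section~\ref{sec:open} lists some open problems.

\section{Hooks and open sets}\label{sec:hooks}

We work in $\Z^2$ with the $\ell_1$ distance $d$. Write $\<X\>$ for the set of sites eventually infected by $X$. We say that $X$ \emph{spans} $\<X\>$, and that $X$ is \emph{closed} if $\<X\>=X$. A \emph{rectangle} $R$ is a product of two non-empty finite intervals of integers. Its width and height, $w(R)$ and $h(R)$, are its numbers of columns and rows. Rectangles are closed, so for subsets of a grid it does not matter whether the process runs in the grid or in $\Z^2$.

Two sets \emph{touch} if their distance is at most $2$. Let $R\vee R'$ be the smallest rectangle containing $R\cup R'$. We use three standard facts.
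\begin{itemize}
\item If two rectangles $R,R'$ touch, then $\<R\cup R'\>=R\vee R'$.
\item If two closed sets do not touch, then their union is closed.
\item A set spanning a rectangle $R$ meets the first and last columns of $R$, and at least one of any two consecutive columns of $R$. The same holds for rows.
\end{itemize}
We also need two elementary results of Morris.

\begin{lemma}[{\cite[Lemma~7 and Theorem~9]{Mor}}]\label{morris}
The function $E(m,n)$ is non-decreasing in each variable. For $k\in\{1,2,3\}$ and every $n\ge1$, we have $E(k,n)=\lfloor 2(k+n)/3\rfloor$.
\end{lemma}

For $\ell\ge3$, let $L$ be a minimal spanning set of the segment $\{1\}\times[2,\ell-1]$ of the largest possible size. The \emph{hook} of height $\ell$ is
$$H_\ell\;=\;L\cup\{(2,\ell),\,(3,1)\}.$$
It is a narrower version of one half of the eight-column set in \cite[Lemma~3]{Mor}.

\begin{lemma}\label{hook}
The hook $H_\ell$ spans $[3]\times[\ell]$ and has $\lfloor2(\ell+2)/3\rfloor$ elements. For every $v\in H_\ell$, the set $\<H_\ell\setminus\{v\}\>$ contains no site of the third column except possibly $(3,1)$.
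\end{lemma}

\begin{proof}
By Lemma~\ref{morris}, $|L|=\lfloor2(\ell-1)/3\rfloor$, which gives the size. The set $L\cup\{(2,\ell)\}$ spans $Y=[2]\times[2,\ell]$, and the only site of $Y$ touching $(3,1)$ is $(2,2)$. This proves that $H_\ell$ spans $[3]\times[\ell]$, and settles the case $v=(3,1)$.

For any other $v$ it suffices to show that $(L\cup\{(2,\ell)\})\setminus\{v\}$ does not infect $(2,2)$. This is clear if $v=(2,\ell)$. If $v\in L$, then $\<L\setminus\{v\}\>$ is a union of pairwise non-touching segments, none of which contains both $(1,2)$ and $(1,\ell-1)$. The site $(2,\ell)$ touches only the segment containing $(1,\ell-1)$, if there is one. Together they span a rectangle that misses row $2$ and touches no other segment. So $(2,2)$ stays healthy.
\end{proof}

The next definition plays the part of the corner-avoiding sets of~\cite{Mor}. It protects almost an entire side.

\begin{defn}
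Let $h\ge4$. A set $A$ spanning $[w]\times[h]$ is \emph{open} if, for every $v\in A$, the set $\<A\setminus\{v\}\>$ is disjoint from $\{w\}\times[4,h]$.
\end{defn}

Every open set is a minimal percolating set. By Lemma~\ref{hook}, $H_\ell$ is open when $\ell\ge4$.

\begin{lemma}\label{step}
Let $h\ge5$. If $[w]\times[h]$ has an open set of size $s$, then $[h+1]\times[w+4]$ has an open set of size $s+\lfloor2h/3\rfloor$.
\end{lemma}

\begin{proof}
Let $A$ be open in $R=[w]\times[h]$, and put $T=[w+2,w+4]\times[4,h+1]$. Let $H$ be the copy of $H_{h-2}$ that spans $T$ and has been rotated through $180^\circ$. Then $|H|=\lfloor2h/3\rfloor$. Since $R$ and $T$ touch, $A\cup H$ spans $[w+4]\times[h+1]$.

If $v\in A$, then $\<A\setminus\{v\}\>$ does not touch $T$, because $A$ is open. If $v\in H$, then by Lemma~\ref{hook} the set $\<H\setminus\{v\}\>$ meets column $w+2$ at most in $(w+2,h+1)$, so it does not touch $R$. In both cases
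$$\<(A\cup H)\setminus\{v\}\>\;\subset\;R\cup T,$$
and $R\cup T$ contains only the last three sites of row $h+1$. The rotation $(x,y)\mapsto(y,w+5-x)$ therefore takes $A\cup H$ to an open set in $[h+1]\times[w+4]$.
\end{proof}

\section{A spiral of hooks}\label{sec:lower}

We now apply Lemma~\ref{step} repeatedly. If the rotations are undone, the hooks form a spiral, as in Figure~\ref{fig:spiral}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.4]
\draw[gray!50,thin] (-4,0) grid (8,14);
\draw[very thick] (1,1) rectangle (4,9);
\draw[very thick] (5,4) rectangle (8,10);
\draw[very thick] (0,11) rectangle (5,14);
\draw[very thick] (-4,0) rectangle (-1,11);
\foreach \x/\y in {1/2,1/4,1/5,1/7,2/8,3/1,7/8,7/7,7/5,6/4,5/9,
 1/13,3/13,4/12,0/11,-4/1,-4/3,-4/4,-4/6,-4/7,-4/9,-3/10,-2/0}
 \fill (\x+0.5,\y+0.5) circle (0.28);
\end{tikzpicture}
\caption{A central hook, followed by hooks on the right, the top and the left.}\label{fig:spiral}
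\end{figure}

\begin{lemma}\label{spiral}
If $2\le m\le n$ and $m\equiv2\pmod5$, then
$$15E(m,n)\;\ge\;2(m+3)n-12m.$$
\end{lemma}

\begin{proof}
For $m=2$ this follows from Lemma~\ref{morris}. For $m\ge7$ we show, by induction on $m$, that for every $n\ge m$ the rectangle $[n]\times[m]$ has an open set $A$ with $15|A|\ge2(m+3)n-12m$.

Applying Lemma~\ref{step} to $H_{n-1}$ gives an open set in $[n]\times[7]$ of size
$$\Big\lfloor\frac{2(n+1)}3\Big\rfloor+\Big\lfloor\frac{2(n-1)}3\Big\rfloor\;\ge\;\frac{4n-4}{3},$$
which is enough for $m=7$. Two applications of Lemma~\ref{step} turn an open set in $[n]\times[m]$ into one in $[n+5]\times[m+5]$, and increase its size by
$$\Big\lfloor\frac{2m}3\Big\rfloor+\Big\lfloor\frac{2(n+4)}3\Big\rfloor\;\ge\;\frac{10(m+n)+20}{15}.$$
When $m$ and $n$ both increase by $5$, the expression $2(m+3)n-12m$ increases by exactly $10(m+n)+20$. This completes the induction.
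\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{strips}]
The lower bound in Theorem~\ref{strips} is Lemma~\ref{spiral}. For general $m\ge2$, choose $m'\equiv2\pmod5$ with $m-4\le m'\le m$; then $m'\ge2$. By Lemmas~\ref{morris} and~\ref{spiral},
$$15E(m,n)\;\ge\;2(m'+3)n-12m'\;\ge\;2(m-1)n-12m.\qedhere$$
\end{proof}

\section{Merging trees}\label{sec:trees}

In this section $A$ is a minimal percolating set of a rectangle $V$. The \emph{points} of a rectangle $R$ are the elements of $A\cap R$, and $\nu(R)$ is their number. A \emph{block} is a rectangle spanned by its points. We regard a single point as a block.

\begin{obs}\label{exact}
If $B\subset A$ spans a rectangle $R$, then $B=A\cap R$. In particular, the points of a block form a minimal percolating set of that block.
\end{obs}

\begin{proof}
A point $v$ of $R$ outside $B$ would lie in $\<A\setminus\{v\}\>$, contrary to the minimality of $A$.
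\end{proof}

Two blocks are \emph{independent} if they have no point in common; as rectangles they may still overlap. If independent blocks $S$ and $T$ touch, then $S\vee T$ is a block, and by Observation~\ref{exact} its points are exactly those of $S$ and those of $T$.

A point $p$ of a block $R$ is \emph{final} if the other points of $R$ span a rectangle, which we then denote by $R-p$. A block with a final point is \emph{peelable}. The block $R-p$ touches $p$ and does not contain it. Hence it is obtained from $R$ by deleting one or two columns from one side, or one or two rows from one side, or one outer column and one outer row.

\begin{lemma}\label{nested}
Let $S$ and $T$ be independent blocks that touch. If every row of $T$ is a row of $S$, or every column of $T$ is a column of $S$, then $S\vee T$ is peelable.
\end{lemma}

\begin{proof}
We treat rows. Starting from $S$, we absorb the points of $T$ one at a time. Suppose the current block is $R$ and some points remain. They all lie in rows of $R$. If none touched $R$, then $S\vee T$ would have two consecutive columns without a point, immediately to the left or right of $R$, which is impossible. So we may absorb another point. The last point absorbed is final.
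\end{proof}

Suppose now that $S$ and $T$ are independent and touch, and that $S\vee T$ is not peelable. By Lemma~\ref{nested}, after a reflection the left and right sides of $T$ are strictly to the right of the corresponding sides of $S$, and the top and bottom of $T$ are strictly above those of $S$. We then say that $T$ \emph{lies at the top-right corner} of $S$, and we use the same language for the other corners.

Put the top-right corner of $S$ at the origin, and let the bottom-left corner of $T$ be $(1-a,1-b)$. Thus $a$ and $b$, when positive, count the common columns and rows. We have $a<\min\{w(S),w(T)\}$ and $b<\min\{h(S),h(T)\}$. Writing $t_+=\max\{t,0\}$, we have
\begin{equation}\label{dist}
d\big((-\alpha,-\beta),T\big)\;=\;(1-a+\alpha)_++(1-b+\beta)_+\qquad\text{for }\alpha,\beta\ge0.
\end{equation}
So the corner of $S$ at which $T$ lies is a closest site of $S$ to $T$, and it touches $T$. It follows that
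\begin{equation}\label{ab}
a,b\ge-1,\quad\text{and if one of them is $-1$ then the other is at least $1$.}
\end{equation}
Define
$$N(S,T)\;=\;N(T,S)\;=\;(a+3)(b+3).$$
Two opposite corners of $S\vee T$ belong to neither $S$ nor $T$; call them \emph{free}. The \emph{weight} of a free corner is the product of its distances from $S$ and from $T$. The two weights are
$$W_1=(w(S)-a)(h(T)-b)\quad\text{and}\quad W_2=(w(T)-a)(h(S)-b).$$

A \emph{merging tree} for $A$ is a rooted binary tree of blocks. Its root is $V$, its leaves are the points of $A$, and every other node is $S\vee T$, where its children $S$ and $T$ are independent and touch. One is obtained by starting with the points and merging touching pairs for as long as possible. Two nodes are independent exactly when neither is an ancestor of the other.

\begin{defn}
Two nodes of a merging tree are \emph{partners} if neither is a leaf, they are independent, and they touch. The tree is \emph{good} if all partners $S,T$ satisfy the following.
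\begin{itemize}
\item[(G1)] $S\vee T$ is not peelable.
\item[(G2)] If $\nu(T)\le\nu(S)$, then no point of $T$ touches $S$.
\end{itemize}
\end{defn}

Partners need not be siblings, and this is important for the induction.

\begin{lemma}\label{good}
Every minimal percolating set has a good merging tree.
\end{lemma}

\begin{proof}
We may assume that $K=|A|\ge2$. For a point $p$, let $s(p)$ be the number of points of the sibling of $p$. Choose a merging tree that maximises
$$\Phi\;=\;\sum_{p\in A}K^{s(p)}.$$

We first describe how to \emph{graft} two independent nodes $S,T$ that touch; either may be a leaf. Let $R$ be their lowest common ancestor. Let $S=S_0,S_1,\dots,S_i$ be the path from $S$ up to a child of $R$, and write $S_j=S_{j-1}\vee B_j$, where $B_j$ is the sibling of $S_{j-1}$. Define $B'_1,\dots,B'_{i'}$ in the same way from $T$. Rebuild the tree below $R$ by forming $S\vee T$ and then merging it with $B_1,\dots,B_i,B'_1,\dots,B'_{i'}$ in this order. Keep the subtrees below $S$, $T$ and these nodes. Each $B_j$ or $B'_j$ is now merged with a block containing its old sibling, so the result is a merging tree. For the same reason, $s(p)$ does not decrease for any point $p$, unless $p$ is $S$ or $T$ itself.

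Let $S,T$ be partners. Grafting them does not decrease $\Phi$. Put $k=\nu(S\vee T)$. After grafting, each point of $S\vee T$ has $s(p)\le k-3$, so these points contribute at most $kK^{k-3}<K^{k-1}$ to $\Phi$. If $S\vee T$ had a final point $p$, we could replace the subtree below $S\vee T$ by one in which its children are $p$ and $(S\vee T)-p$. Then $p$ alone would contribute $K^{k-1}$, and $\Phi$ would increase. This proves (G1).

If $\nu(T)\le\nu(S)$ and a point $q$ of $T$ touches $S$, graft $S$ and $q$. This raises $s(q)$ from at most $\nu(T)-1$ to $\nu(S)$, and lowers no other value of $s$. So $\Phi$ increases, which proves (G2).
\end{proof}

In a good tree, by (G1), every partner of a node lies at one of its corners. Also, two siblings that are not leaves are partners. The next lemma collects the geometric facts that we need.

\begin{lemma}\label{geom}
Let $C$ and $T$ be partners in a good tree.
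\begin{itemize}
\item[$(a)$] If $p$ is a final point of $C$, then $C-p$ does not touch $T$.
\item[$(b)$] The width and height of $C$ are at least $2$.
\item[$(c)$] Both free corners of $C\vee T$ have weight at least $3$.
\item[$(d)$] Suppose that the children $P,Q$ of $C$ are not leaves, and that $T$ lies at a free corner of $C=P\vee Q$, of weight $W$. Then $2W\ge N(C,T)-7$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $T$ lies at the top-right corner of $C$, and use the coordinates above, with $S=C$.

$(a)$ Otherwise $p$ would be a final point of $C\vee T$, contrary to (G1).

$(b)$ Suppose that $C$ is a segment, and let $p$ be its end other than the origin. Consecutive points of $C$ are at distance at most $2$, so $p$ is final. But $C-p$ contains the origin and so touches $T$, contrary to~$(a)$.

$(c)$ The statement is symmetric in $C$ and $T$, so assume that $\nu(T)\le\nu(C)$. By reflection in the diagonal it suffices to treat the top-left corner. Its weight is $uv$, where $u=w(C)-a\ge1$ and $v=h(T)-b\ge1$. By~$(b)$, $u\ge2-a$. The first column of $T$ contains a point, whose distance from $C$ is at most $(1-a)_++v$. By (G2), this is at least $3$. Thus $v\ge3$ if $a\ge1$, while $u,v\ge2$ if $a=0$, and $u\ge3$ if $a=-1$.

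$(d)$ Let $P$ contain the top-left corner of $C$ and $Q$ the bottom-right corner. If $P$ touched $T$, then $P\vee T$ would be a block that is independent of $Q$, touches $Q$, and has all the columns of $Q$ among its own. By Lemma~\ref{nested}, $C\vee T$ would be peelable, contrary to (G1). So $P$ does not touch $T$. The same argument with rows shows that $Q$ does not touch $T$.

The top-right corners of $P$ and $Q$ are $(-\alpha,0)$ and $(0,-\beta)$, where $\alpha,\beta\ge1$ and $W=\alpha\beta$. By~\eqref{dist},
$$(1-a+\alpha)_++(1-b)_+\ge3\qquad\text{and}\qquad(1-a)_++(1-b+\beta)_+\ge3.$$
By symmetry assume that $a\le b$, and write $N=N(C,T)$. By~\eqref{ab} there are four possibilities.
\begin{itemize}
\item If $a=-1$ and $b\ge1$, then $\beta\ge b$, so $2W\ge2b=N-6$.
\item If $a=b=0$, then $2W\ge2=N-7$.
\item If $a=0$ and $b\ge1$, then $\alpha\ge2$ and $\beta\ge b+1$, so $2W\ge4b+4\ge N-4$.
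\item If $a\ge1$, then $\alpha\ge a+2$ and $\beta\ge b+2$, so $2W\ge2(a+2)(b+2)\ge N$.\qedhere
\end{itemize}
\end{proof}

\section{The upper bound}\label{sec:upper}

We keep the notation of Section~\ref{sec:trees}. The \emph{surplus} of a block $R$ of width $w$ and height $h$ is
$$\sigma(R)\;=\;2(w+3)(h+3)-15\nu(R).$$
Our aim is to show that $\sigma(V)\ge10$ whenever both sides of $V$ have length at least $2$. Call $R$ \emph{thin} if $\min\{w,h\}\in\{2,3\}$, and \emph{thick} if $\min\{w,h\}\ge4$. By Lemma~\ref{morris} and Observation~\ref{exact}, a thin block has $\nu(R)\le2(w+h)/3$. Equivalently,
\begin{equation}\label{thin}
\sigma(R)\;\ge\;2(w-2)(h-2)+10\qquad\text{if $R$ is thin.}
\end{equation}
It remains to prove the following.

\begin{thm}\label{thick}
If $A$ is a minimal percolating set of a thick rectangle $V$, then $\sigma(V)\ge14$.
\end{thm}

We record how the surplus changes under a merge. If $R$ is $w\times h$ and $X=R-p$, then
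\begin{equation}\label{peel}
\sigma(R)-\sigma(X)\;=\;
\begin{cases}
2h-9&\text{if $X$ is $(w-1)\times h$,}\\
4h-3&\text{if $X$ is $(w-2)\times h$,}\\
2w+2h-5&\text{if $X$ is $(w-1)\times(h-1)$,}
\end{cases}
\end{equation}
and symmetrically when only rows are deleted. If $P$ and $Q$ are partners in a good tree, then $P\vee Q$ has width $w(P)+w(Q)-a$ and height $h(P)+h(Q)-b$. Expanding the product gives
\begin{equation}\label{merge}
\sigma(P\vee Q)\;=\;\big(\sigma(P)-N(P,Q)\big)+\big(\sigma(Q)-N(P,Q)\big)+2W_1+2W_2,
\end{equation}
where $W_1,W_2$ are the weights of the free corners.

The next lemma is the main step. Part~$(a)$ says that each of two partners has enough surplus to pay its share in~\eqref{merge}. Part~$(b)$ is needed to make the induction close.

\begin{lemma}\label{key}
Suppose that every thick block other than $V$ has surplus at least $14$. Let $C$ be a node of a good tree.
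\begin{itemize}
\item[$(a)$] If $T$ is a partner of $C$, then $\sigma(C)\ge N(C,T)+1$.
\item[$(b)$] If $T$ and $T'$ are partners of $C$ lying at opposite corners, then
$$\sigma(C)\;\ge\;N(C,T)+N(C,T')-12.$$
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts together, by induction on $\nu(C)$. Assume that $T$ lies at the top-right corner of $C$. Write $N=N(C,T)$ and, in part~$(b)$, $N'=N(C,T')$.

In the first two cases the children $P,Q$ of $C$ are not leaves. They are then partners, and by Lemma~\ref{geom}$(c)$ the weights $W_1,W_2$ of the free corners of $C$ are at least $3$.

\medskip\noindent
Case 1: Neither child is a leaf, and the top-right corner of $C$ is free.

\smallskip
By induction, each of the two bracketed terms in~\eqref{merge} is at least $1$. Let $W_1$ be the weight of the top-right corner. By Lemma~\ref{geom}$(d)$,
$$\sigma(C)\;\ge\;1+1+(N-7)+6\;=\;N+1.$$
In part~$(b)$, $T'$ lies at the other free corner, and so
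$$\sigma(C)\;\ge\;1+1+(N-7)+(N'-7)\;=\;N+N'-12.$$

\medskip\noindent
Case 2: Neither child is a leaf, and the top-right corner of $C$ belongs to a child, say $Q$.

\smallskip
This corner touches $T$, so $T$ is a partner of $Q$. It lies at the top-right corner of $Q$, and $N(Q,T)=N$. The partner $P$ lies at the opposite corner of $Q$. By part~$(b)$ for $Q$,
$$\sigma(Q)-N(P,Q)\;\ge\;N-12.$$
By part~$(a)$ for $P$ and~\eqref{merge}, we get $\sigma(C)\ge1+(N-12)+12=N+1$. In part~$(b)$, the same argument applied to $P$ and $T'$ gives $\sigma(P)-N(P,Q)\ge N'-12$. Hence
$$\sigma(C)\;\ge\;(N'-12)+(N-12)+12\;=\;N+N'-12.$$

\medskip\noindent
Case 3: A child of $C$ is a leaf.

\smallskip
Then $C$ is peelable. Let $C$ be $w\times h$, where $w,h\ge2$ by Lemma~\ref{geom}$(b)$. We claim that $C$ has a final point $p$ such that $X=C-p$ has both sides of length at least $2$, or has at most two points.

Indeed, suppose that $p$ is final and that $C-p$ is a segment with at least three points. Then $p$ is not on the line of this segment. It touches a site of the segment, which lies in the closed interval between two consecutive points. Let $q$ be an end of the segment different from these two points. The points of the segment other than $q$ span a segment of length at least $2$ that touches $p$. So $q$ is final, and both sides of $C-q$ have length at least $2$. This proves the claim.

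Choose $p$ as in the claim. A block that is a segment with at most two points has length $1$, $2$ or $3$, and surplus $17$, $10$ or $18$ respectively. Together with~\eqref{thin} and the hypothesis of the lemma, this shows that
$$\sigma(X)\;\ge\;10.$$

Let the top-right corner of $C$ be the origin, and that of $X$ be $(-\alpha,-\beta)$. By Lemma~\ref{geom}$(a)$ and~\eqref{dist},
$$(1-a+\alpha)_++(1-b+\beta)_+\;\ge\;3,$$
and in particular $(\alpha,\beta)\ne(0,0)$. Up to reflection in the diagonal there are three possibilities for $(\alpha,\beta)$. The table lists the pairs $(a,b)$ allowed by this inequality and~\eqref{ab}, with $*$ for an unspecified value. The last column uses $a\le w-1$, $b\le h-1$ and $h\ge2$.
$$\begin{array}{c|l|l}
(\alpha,\beta)&\text{possible }(a,b)&\text{upper bound on }N\\ \hline
(1,0)&(-1,*),\ (0,0),\ (1,-1)&\max\{2h+4,\,9\}\\
(2,0)&(-1,*),\ (0,*),\ (1,0),\ (1,-1),\ (2,-1)&3h+6\\
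(1,1)&(-1,*),\ (*,-1),\ (0,0),\ (0,1),\ (1,0)&\max\{2w+4,\,2h+4,\,12\}
\end{array}$$

We now prove~$(a)$, using~\eqref{peel}. Up to the same reflection, $X$ has one of three shapes.

If $X$ is $(w-2)\times h$, then $(\alpha,\beta)=(2,0)$, and $\sigma(C)\ge4h+7\ge N+1$.

If $X$ is $(w-1)\times(h-1)$, then $(\alpha,\beta)$ is $(1,0)$, $(0,1)$ or $(1,1)$. Hence
$$\sigma(C)\;\ge\;2w+2h+5\;\ge\;\max\{2w+9,\,2h+9,\,13\}\;\ge\;N+1.$$

If $X$ is $(w-1)\times h$, then $(\alpha,\beta)=(1,0)$, so $N\le\max\{2h+4,9\}$. When $h\ge3$ and $\sigma(X)\ge14$, we get $\sigma(C)\ge2h+5\ge N+1$. When $h\ge3$ and $\sigma(X)<14$, the block $X$ is neither a segment nor thick. So~\eqref{thin} gives $(w-3)(h-2)\le1$ with $w\ge3$, that is, $w=3$ or $(w,h)=(4,3)$. In these cases, and also when $h=2$, the block $C$ is thin and $(w-2)(h-2)\ge h-2$. By~\eqref{thin}, $\sigma(C)\ge2h+6\ge N+1$. This proves~$(a)$.

In part~$(b)$, $X$ contains neither the top-right nor the bottom-left corner of $C$. So $X$ is $(w-1)\times(h-1)$ and contains one of the other two corners, say the top-left. The first row of the table gives $N\le2h+5$. The same row, applied at the bottom-left corner with rows and columns exchanged, gives $N'\le2w+5$. Therefore
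$$\sigma(C)\;\ge\;2w+2h+5\;\ge\;N+N'-5,$$
which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thick}]
We use induction on $|A|$. By Observation~\ref{exact}, every thick block other than $V$ has surplus at least $14$. So Lemma~\ref{key} applies to $V$, and also to any other block regarded as a grid in its own right. Moreover, by~\eqref{thin}, every block other than $V$ with both sides of length at least $2$ has surplus at least $10$. Let $V$ be $w\times h$.

\medskip\noindent
Case 1: $V$ is not peelable.

\smallskip
In a good tree the children of $V$ are partners. By~\eqref{merge}, Lemma~\ref{key}$(a)$ and Lemma~\ref{geom}$(c)$,
$$\sigma(V)\;\ge\;1+1+6+6\;=\;14.$$

\medskip\noindent
Case 2: $V$ has a final point $p$.

\smallskip
Let $X=V-p$. If $X$ is obtained by deleting two columns, two rows, or a column and a row, then~\eqref{peel} gives $\sigma(V)\ge10+11$. So by symmetry we may assume that $X$ is $(w-1)\times h$. Then $X$ is thick, or is $3\times h$ with $h\ge4$, and either way $\sigma(X)\ge14$. Hence $\sigma(V)\ge14+2h-9$, and we are done unless $h=4$ and $\sigma(V)=13$.

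Suppose that this happens. Then $14(w+3)\equiv13\pmod{15}$, so $w\equiv14\pmod{15}$ and $w\ge14$. To \emph{trim} a block of height $4$ is to replace it by $R-q$, where $R$ is the block, $q$ is a final point, and $R-q$ is $R$ with one column deleted. By~\eqref{peel}, each trim raises the surplus by $1$.

Trim $V$ repeatedly for as long as possible. We cannot trim twice on the same side. If we did, the point removed first would touch the block left after the second of these trims, and together they would span a rectangle containing the point removed second, contrary to Observation~\ref{exact}. So after at most two trims we reach a block $Y$ that cannot be trimmed, with
$$h(Y)=4,\qquad w(Y)\ge12\qquad\text{and}\qquad\sigma(Y)\le15.$$

If $Y$ has a final point $q$, then $Y-q$ is obtained by deleting two columns or at least one row. By~\eqref{peel}, $\sigma(Y)\ge10+13$, a contradiction.

So $Y$ is not peelable, and its children $S,T$ in a good tree for $A\cap Y$ are partners. We may assume that $\nu(T)\le\nu(S)$ and that $T$ lies at the top-right corner of $S$. Since $h(S)\ge2$, the top of $T$ is at most two rows above the top of $S$. If $a\ge1$, a point in the first column of $T$ would therefore touch $S$, contrary to (G2). Thus $a\le0$, and
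$$W_1+W_2\;\ge\;(w(S)-a)+(w(T)-a)\;=\;w(Y)-a\;\ge\;12.$$
Now~\eqref{merge} and Lemma~\ref{key}$(a)$ give $\sigma(Y)\ge26$, again a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{strips}]
Let $A$ be a minimal percolating set of $V=[m]\times[n]$, where $m,n\ge2$. By~\eqref{thin} and Theorem~\ref{thick}, $\sigma(V)\ge10$. That is,
$$15|A|\;\le\;2(m+3)(n+3)-10\;=\;2(m+3)n+6m+8.$$
Since $6m+8\le12m$, this gives the upper bounds in both theorems. Finally, taking $m=n\ge2$ in the two bounds of Theorem~\ref{main}, we obtain
$$-\frac{14n}{15}\;\le\;E(n)-\frac{2n^2}{15}\;\le\;\frac{12n+8}{15}.$$
This proves the last assertion of Theorem~\ref{main} for $n\ge3$. The values $E(1)=1$ and $E(2)=2$ also satisfy it.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{main} leaves the linear term undetermined.

\begin{prob}
Does $\big(E(n)-2n^2/15\big)/n$ converge, at least when $n$ is restricted to a residue class modulo $15$?
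\end{prob}

For a fixed width $m\ge2$, Lemmas~\ref{morris} and~\ref{spiral} give
$$E(m,n)\;\ge\;\frac{2n}{3}\Big\lfloor\frac{m+3}{5}\Big\rfloor-O(m)\qquad\text{for }n\ge m.$$
This is sharp, up to an error depending only on $m$, when $m=3$ or $m\equiv2\pmod5$.

\begin{prob}
Is it sharp in this sense for every $m\ge2$?
\end{prob}

Morris~\cite{Mor} observed that, for each fixed $d$, the two-neighbour process on $[n]^d$ has minimal percolating sets of density bounded away from zero. Our upper bound does not extend directly, because Lemma~\ref{nested} uses the fact that a block with all the rows has only one direction left in which to grow.

\begin{prob}
Determine the asymptotic density of the largest minimal percolating sets for the two-neighbour process on $[n]^3$.
\end{prob}

\end{document}
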